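\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}

\begin{document}

\title[Puzzles bound Schubert structure constants]{Knutson's puzzles give lower bounds for the Schubert structure constants of all partial flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
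Knutson's puzzle conjecture for partial flag manifolds of type A is true for one and two steps and false for three. We prove that one half of it holds for any number of steps: the number of puzzles never exceeds the Schubert structure constant. The inequality holds for a larger set of pieces, which includes those of the three-step rule. The proof interprets puzzle pieces as exact triangles of filtered complexes, and deforms each puzzle into a solution of the generic Schubert problem from which the puzzle can be recovered. It also gives one triple of real flags for which every Schubert problem has at least as many real solutions as puzzles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1999 Knutson proposed that the Schubert structure constants of every $d$-step flag manifold count certain tilings of a triangle, called puzzles \cite{K99}. This is a theorem for $d=1$ \cite{KTW} and for $d=2$ \cite{BKPT}. For $d=3$ there are too few puzzles. A correction with four more pieces was suggested by Buch and proved by Knutson and Zinn-Justin \cite{KZ1}. Thus Knutson's count is a lower bound when $d\le 3$. The question treated here is whether it is a lower bound for all $d$.

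To our knowledge this has remained open for every $d \geq 4$. The four-step formula of \cite{KZ2} is not manifestly positive. Knutson and Purbhoo showed that a subset of the pieces computes the Belkale--Kumar product \cite{KP}, which gives the inequality for puzzles made from that subset. Nonnegative formulas for all structure constants were recently found by Spink and Tewari \cite{ST}, by Lam \cite{Lam}, and by Hodges and Yin \cite{HY}, who proved that the constants belong to $\#\mathrm{P}$. These formulas involve sums of squares, ranks, and determinants, and they are not stated in terms of tilings.

Fix $d\geq 1$ and call $0,1,\dots,d$ {\em digits}. We regard a fully parenthesized word in the digits as a planar binary tree with digits on its leaves. Such a tree is a {\em label\/} if
\begin{itemize}
\item its digits decrease weakly from left to right,
\item no digit occurs more than twice, and
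\item two leaves with the same digit are joined by a path of exactly five edges.
\end{itemize}
Every subtree of a label is a label. A label is {\em strict\/} if no digit is repeated. A {\em puzzle piece\/} is a unit equilateral triangle whose sides, in clockwise order, are labeled either $i,i,i$ for a digit $i$, or $a,b,(ab)$ where $(ab)$ is a label. Pieces may be rotated.

Knutson's pieces are those with strict labels. When $d\le 2$ there are no others. When $d=3$ there are 23 strict labels and four further ones,
\[
3(((32)1)0)\,, \qquad (32)((21)0)\,, \qquad (3(21))(10)\,, \qquad (3(2(10)))0 \,,
\]
and we recover the pieces of the three-step rule.

A {\em puzzle\/} is a tiling of an upward pointing triangle of side $n$ by pieces, such that labels agree on common edges and all border labels are digits. Let $P^w_{u,v}$ be the number of puzzles whose left, right, and bottom borders, each read from left to right, carry the strings $u$, $v$, and $w$. Let $K^w_{u,v}$ be the number of these in which all labels are strict.

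Given $n = n_0+\dots+n_d$ with $n_i\ge 0$, let $X$ be the manifold of flags $F_0\subset\dots\subset F_d=\C^n$ with $\dim(F_i/F_{i-1})=n_i$, where $F_{-1}=0$. Its Schubert varieties $X_u$ are indexed by the strings $u$ with $n_i$ copies of each digit $i$. The codimension of $X_u$ is $\ell(u)=\#\{p<q : u_p>u_q\}$. Write $[X_u]\cdot[X_v]=\sum_w c^w_{u,v}[X_w]$. The conjecture of \cite{K99} was that $K^w_{u,v}=c^w_{u,v}$.

\begin{mainthm}\label{thm:main}
For every partial flag manifold $X$ and all strings $u,v,w$ for $X$ we have
\[
K^w_{u,v} \ \le\ P^w_{u,v} \ \le\ c^w_{u,v} \,.
\]
\end{mainthm}

The second inequality is an equality for $d\le 3$ by the results cited above. We do not claim equality for larger $d$.

We prove Theorem~\ref{thm:main} by constructing an injection from puzzles to the points of a general triple intersection of Schubert varieties. To each label we attach a filtered complex, in such a way that pieces become exact triangles. A path across the puzzle then prescribes the layers of a larger complex, whose cohomology is a vector space with one partial flag and two complete flags. Each time the path is pushed over a rhombus, this complex can be deformed so that the two complete flags move one step further apart.

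The order of these steps reverses a degeneration of the kind used in the geometric Littlewood--Richardson rules of Vakil \cite{V1} and Coskun \cite{Co}. The use of paths in a puzzle to index the stages of such a degeneration is due to Knutson \cite{K10}, in the case of Grassmannians. Those works identify all components of the limits. We follow a single point in the opposite direction, and only need the vanishing of one obstruction group. The weights and the inversion count used below are versions of those in \cite{KZ1}. Solutions are told apart by valuations, as they are in \cite{HY}.

Section~\ref{sec:strategy} deduces Theorem~\ref{thm:main} from a statement about a single puzzle. Section~\ref{sec:labels} constructs the complexes attached to labels, section~\ref{sec:towers} assembles them along paths, and section~\ref{sec:deform} carries out the deformations. In section~\ref{sec:real} we apply the construction to real Schubert calculus.

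\section{Reduction to a single puzzle}\label{sec:strategy}

Let $E$ be a complete flag. A flag $F\in X$ has {\em position\/} $u$ relative to $E$ if, for each $k$, the least $i$ with $E_k\cap F_i\not\subset E_{k-1}$ is $u_{n+1-k}$. These flags form a Schubert cell, with closure $X_u(E)$. Let $w^\vee$ denote the reverse of $w$. If $\ell(u)+\ell(v)=\ell(w)$, then by Kleiman's theorem \cite{Kl} the intersection
\begin{equation}\label{eqn:triple}
X_u(E')\cap X_v(E)\cap X_{w^\vee}(G)
\end{equation}
consists of $c^w_{u,v}$ reduced points for all $(E',E,G)$ in a dense open $\GL_n$-stable set.

Take indeterminates $y_{pq}$ for $n\ge p>q\ge 1$. List them as $y_1,\dots,y_N$ so that $p-q$ increases weakly, and set
\[
K_r=\Q((y_1))\cdots((y_r)) \qquad (0\le r\le N)\,.
\]
The {\em leading monomial\/} of a nonzero element of $K_r$ is found by taking the lowest term in $y_r$, then the lowest term of its coefficient in $y_{r-1}$, and so on, and discarding the final rational coefficient. Let $e_1,\dots,e_n$ be the standard basis of $K_N^n$ and set
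\[
f_q=e_q+\sum_{p>q}y_{pq}\,e_p \,.
\]
In this section $E$, $E'$, and $G$ are the flags given by the ordered bases $(e_1,\dots,e_n)$, $(f_1,\dots,f_n)$, and $(e_n,\dots,e_1)$. As the $y_{pq}$ vary, the $\GL_n$-translates of this triple are dense among all triples. Hence, when $\ell(u)+\ell(v)=\ell(w)$, the intersection \eqref{eqn:triple} is a reduced scheme of degree $c^w_{u,v}$ over $K_N$.

Let $(b_1,\dots,b_n)$ be an ordered basis, relative to whose flag $F$ has position $u$. For each $k$ with $u_{n+1-k}=i$, choose a vector in $F_i$ congruent to $b_k$ modulo $\langle b_1,\dots,b_{k-1}\rangle$. The exterior product of these vectors is a generator $\vol_i(b_1,\dots,b_n)$ of $\det(F_i/F_{i-1})$ that is independent of the choices. Define
\[
\phi_i(F)=\frac{\vol_i(e_1,\dots,e_n)}{\vol_i(e_n,\dots,e_1)}
\qquad\text{and}\qquad
\phi'_i(F)=\frac{\vol_i(f_1,\dots,f_n)}{\vol_i(e_n,\dots,e_1)} \,.
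\]
Both are equal to $1$ if $n_i=0$.

An edge of a puzzle has {\em type\/} $0$, $1$, or $2$ if it is parallel to the right, bottom, or left border, respectively. The types $0,1,2$ occur clockwise around every unit triangle. Number the strips parallel to the left border, and also those parallel to the right border, starting from the lower right corner. For $p>q$, the $p$-th strip of the first kind meets the $q$-th strip of the second kind in a rhombus $R_{pq}$, made of two triangles with a common horizontal edge. We write $R_r=R_{pq}$ when $y_r=y_{pq}$.

Define $\zeta_k\in\Z^2$ for $k\in\Z$ by $\zeta_0=(1,0)$, $\zeta_1=(1,1)$, $\zeta_2=(0,1)$, and $\zeta_{k+3}=-\zeta_k$. The {\em height\/} of a leaf in a label is the number of left steps minus the number of right steps on the path from the root. For an edge $e$ of type $k$ and a digit $i$, set
\[
\wt_i(e)=\sum \zeta_{k+h} \,,
\]
where $h$ runs through the heights of the leaves with digit $i$ in the label of $e$. Since $\zeta_k=\zeta_{k-1}+\zeta_{k+1}$, the weight of the horizontal edge of any piece is the sum of the weights of the other two edges. Finally, if $e$ and $e^*$ are the lower and upper edges of type $0$ in $R_r$, set
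\[
(m_{i,r},\,m'_{i,r})=\wt_i(e)-\wt_i(e^*) \,.
\]

\begin{prop}\label{prop:key}
Let a puzzle with borders $u,v,w$ be given.
\begin{itemize}
\item[(a)] The strings $u,v,w$ are strings for the same flag manifold $X$, and we have $\ell(u)+\ell(v)=\ell(w)$.
\item[(b)] There is a flag $F\in X(K_N)$ with positions $u$, $v$, $w^\vee$ relative to $E'$, $E$, $G$, such that for every digit $i$ the leading monomials of $\phi_i(F)$ and $\phi'_i(F)$ are $\prod_r y_r^{m_{i,r}}$ and $\prod_r y_r^{m'_{i,r}}$.
\end{itemize}
\end{prop}

Sections \ref{sec:labels}--\ref{sec:deform} prove this proposition. We assume it for the rest of this section.

\begin{lemma}\label{lem:recover}
A puzzle is determined by its borders and the integers $m_{i,r}$, $m'_{i,r}$.
\end{lemma}

\begin{proof}
Starting from the right border, these integers determine the weights of all edges of type $0$. In each rhombus the two lower sides have the same total weight as the two upper sides. The left border therefore determines the weights of all edges of type $2$, and the horizontal edges follow.

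The weight $\wt_i(e)$ is zero if $i$ does not occur on $e$, and has the form $\zeta_l$ if $i$ occurs once. If $i$ occurs twice, then the two leaves are consecutive and at distance five. Their heights then differ by one, so the weight has the form $\zeta_l+\zeta_{l+1}$. These three possibilities are disjoint. Thus the word of digits on every edge is determined.

We also see that {\em every digit used in a puzzle occurs on its border}. Indeed, if $n_i=0$ then $\phi_i=\phi'_i=1$. Proposition~\ref{prop:key} gives $m_{i,r}=m'_{i,r}=0$ for all $r$, so $\wt_i$ vanishes on all edges.

Suppose that two different puzzles $P$ and $P'$ have the same word on every edge. On some edge there is a word $S$ of length at least two that is the word of a subtree in $P$ but not in $P'$. Sibling leaves have different digits, so $S$ is not constant. It therefore occurs at most once as a consecutive subword of any weakly decreasing word. Mark each edge on which $S$ is the word of a subtree in $P$ but not in $P'$.

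No edge labeled by a single digit is marked. If a piece of $P$ has labels $a,b,(ab)$, then the same edges of $P'$ have labels $a',b',(a'b')$, because the longest word is on the same edge. If $S$ is a consecutive subword of $a$, then $b$ is unmarked, and $a$ is marked if and only if $(ab)$ is marked. The same holds with $a$ and $b$ interchanged. If $S$ is a consecutive subword of neither, then no edge of the piece is marked.

Now introduce a new digit between $\min(S)$ and $\min(S)+1$. On every marked edge of $P$, replace the subtree with word $S$ by one leaf with the new digit. Distances between the other leaves do not change, so all resulting trees are labels. By the previous paragraph we obtain a puzzle, with $d+1$ in place of $d$. It uses a digit that is absent from its border, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:key}(a) we may assume $\ell(u)+\ell(v)=\ell(w)$. Part (b) assigns a $K_N$-point of \eqref{eqn:triple} to each puzzle with borders $u,v,w$. Different puzzles receive different points by Lemma~\ref{lem:recover}. There are at most $c^w_{u,v}$ such points.
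\end{proof}

\section{Complexes attached to labels}\label{sec:labels}

Let $A$ be a field of characteristic zero, or a power series ring in one variable over such a field. A {\em marked complex\/} is a bounded complex $C$ of finitely generated free $A$-modules together with a subcomplex $C'$. An {\em object\/} is a marked complex with a filtration by subcomplexes $0=F_{-1}C\subset F_0C\subset\dots\subset F_dC=C$. In both cases we require that in each degree all the given submodules are spanned by subsets of one basis. Each quotient $\gr_iC=F_iC/F_{i-1}C$ is a marked complex, with subcomplex $\gr_iC'$.

Let $\Hom^\flat(C,D)$ be the complex of graded maps that send $C'$ into $D'$. For objects, let $\Hom(C,D)$ be the subcomplex of maps that also preserve the filtrations. These complexes define the triangulated homotopy categories of marked complexes and of objects. We write $\simeq$ for homotopy equivalence, and $C^\flat$ for the marked complex underlying an object $C$.

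A cocycle $\epsilon\in\Hom(C,D)$ of degree one defines the extension $D\oplus_\epsilon C$, which is $D\oplus C$ with $\epsilon$ added to the differential. Up to isomorphism it is unchanged when $\epsilon$ is modified by a coboundary or multiplied by a unit.

In the rest of this section $A=\Q$. Let $x_0$ and $x_1$ be the complex $\Q$ in degree zero, marked by $x_0'=0$ and $x'_1=\Q$. Let $x_2$ be the cone of the map $x_0\to x_1$ given by the identity of $\Q$, and set $x_{k+3}=x_k[1]$. Rotation gives exact triangles $x_{k-1}\to x_k\to x_{k+1}\to x_{k-1}[1]$ for all $k\in\Z$. For $k=0,1,2$, the complex $\Hom^\flat(x_k,C)$ is equivalent to $C$, $C'$, and $(C/C')[-1]$, respectively. It follows that
\begin{equation}\label{eqn:homs}
\Hom^\flat(x_k,x_k)\simeq\Hom^\flat(x_k,x_{k+1})\simeq\Q
\qquad\text{and}\qquad
\Hom^\flat(x_k,x_{k+2})\simeq 0 \,.
\end{equation}
In particular $\Hom^\flat(x_k,x_l)$ is acyclic whenever $l-k\equiv 2 \pmod 3$.

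Call an ordered pair of objects $(C,D)$ {\em faithful\/} if the inclusion $\Hom(C,D)\to\Hom^\flat(C,D)$ is a quasi-isomorphism. This property is preserved by equivalences, shifts, and extensions in either argument.

\begin{lemma}\label{lem:objects}
There are objects $L(a,k)$, for all labels $a$ and all $k\in\Z$, with the following properties.
\begin{itemize}
\item[(i)] $L(a,k)^\flat\simeq x_k$, and $L(a,k+3)\simeq L(a,k)[1]$.
\item[(ii)] The pair $(L(a,k),L(a,k))$ is faithful.
\item[(iii)] If $i$ does not occur in $a$, then $\gr_iL(a,k)=0$. If $i$ occurs exactly once, at height $h$, then $\gr_iL(a,k)\simeq x_{k+h}$.
\item[(iv)] If $(ab)$ is a label, then $L(a,k+1)$ and $L(b,k-1)$ form a faithful pair in both orders, and $L((ab),k)=L(b,k-1)\oplus_\epsilon L(a,k+1)$ for a cocycle $\epsilon$ with nonzero class.
\end{itemize}
\end{lemma}

\begin{proof}
For a digit $i$, let $L(i,k)$ be $x_k$ with $F_{i-1}=0$ and $F_i=x_k$. Now let $(ab)$ be a label, and assume that $C=L(a,k+1)$ and $D=L(b,k-1)$ have been constructed. Let $i$ be the largest digit in $b$. Then $F_{i-1}C=0$ and $F_iD=D$, so
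\[
\Hom(C,D)=\Hom^\flat(C,D)
\qquad\text{and}\qquad
\Hom(D,C)=\Hom^\flat(\gr_iD,\gr_iC) \,.
\]
The first identity shows that $(C,D)$ is faithful.

We claim that the second complex is acyclic. It is zero if $i$ does not occur in $a$. Otherwise $i$ occurs once in each of $a$ and $b$, at the last leaf of $a$ and the first leaf of $b$. If these leaves have depths $r$ and $s$ in $a$ and $b$, then $r+s=3$ by the definition of a label. By (iii) the complex is equivalent to $\Hom^\flat(x_{k-1+s},x_{k+1-r})$. This is acyclic because $2-r-s=-1$. Since $\Hom^\flat(D,C)\simeq\Hom^\flat(x_{k-1},x_{k+1})$ is acyclic as well, $(D,C)$ is faithful.

By \eqref{eqn:homs} the space $H^1\Hom(C,D)$ has dimension one. Choose $\epsilon$ representing a generator and set $L((ab),k)=D\oplus_\epsilon C$. The uniqueness of the nonsplit extension gives (i). All four pairs formed from $C$ and $D$ are faithful, which gives (ii). Property (iii) is inherited from $C$ and $D$.
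\end{proof}

\begin{cor}\label{cor:piece}
The complex $\Hom(L(a,k),L(a,k))$ is equivalent to $\Q$ for every label $a$. If a piece has labels $a,b,c$ on its edges of types $0,1,2$, then
\begin{itemize}
\item[(a)] $\Hom(L(a,0),L(c,2))$ is acyclic;
\item[(b)] the cohomology of $\Hom(L(c,2),L(a,0))$ is one-dimensional, in degree one;
\item[(c)] $L(a,0)\oplus_\epsilon L(c,2)\simeq L(b,1)$ whenever $\epsilon$ has nonzero class.
\end{itemize}
\end{cor}

\begin{proof}
There is an exact triangle $L(a,0)\to L(b,1)\to L(c,2)\to L(a,0)[1]$ in which every pair of objects is faithful. This is clear when $a=b=c$ is a digit. Otherwise it is a rotation of the triangle in Lemma~\ref{lem:objects}(iv). The triangle does not split, because $x_1$ is indecomposable. Now use \eqref{eqn:homs}.
\end{proof}

To an edge $e$ of type $k$ with label $a$ we attach the object $L=L(a,k)$. Induction on $a$ shows that
\begin{equation}\label{eqn:weight}
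\wt_i(e)=\big(\chi(\gr_iL),\,\chi(\gr_iL')\big) \,,
\end{equation}
where $\chi$ is the Euler characteristic.

\begin{proof}[Proof of Proposition~\ref{prop:key}(a)]
Consider paths along the edges of the puzzle that start at the lower right corner, always move to the left, and end at the lower left corner. The bottom border can be turned into the union of the right and left borders by moves that exchange the horizontal edge of a piece with its other two edges. These moves preserve the sum of the weights along the path. Hence each digit $i$ occurs the same number $n_i$ of times in $u$, $v$, and $w$.

Set $\delta(C,D)=\chi\Hom^\flat(C,D)-\chi\Hom(C,D)$. This is additive on exact triangles in each argument and vanishes on faithful pairs. So, if $L_1,L_2,\dots$ are the objects along a path, the moves also preserve $\sum_{j<l}\delta(L_l,L_j)$.

For digits $i\ge i'$ we have $\delta(L(i,k),L(i',k'))=0$. For $i<i'$ this number is $1$ if $k=k'$, and $-1$ if $(k,k')=(2,0)$. Put $M=\sum_{i<i'}n_in_{i'}$. Comparison of the two extreme paths gives
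\[
M-\ell(w)=(M-\ell(v))+(M-\ell(u))-M \,. \qedhere
\]
\end{proof}

\section{Towers and their determinants}\label{sec:towers}

We fix the bottom string $w$ from now on.

\begin{defn}
Let $L_1,\dots,L_{2n}$ be objects of the form $L(a,k)$, where $n$ of them have type $k=0$ and $n$ have type $k=2$. A {\em tower\/} over $A$ for this sequence is an object $T$ with a decomposition $T=Q_1\oplus\dots\oplus Q_{2n}$, compatible with the grading, marking, and filtration, such that the following conditions hold.
\begin{itemize}
\item[(T1)] Each $T_j=Q_1\oplus\dots\oplus Q_j$ is a subcomplex, and the {\em layer\/} $Q_j=T_j/T_{j-1}$ is equivalent to $L_j\otimes A$.
\item[(T2)] The cohomology of each $\gr_iT$ is free and concentrated in degree zero, and $\gr_iT'\to\gr_iT$ is a quasi-isomorphism.
\item[(T3)] The subcomplex $\fb(T)=\bigoplus_{j\le l}\Hom(Q_l,Q_j)$ of $\Hom(T,T)$ has $H^2=0$.
\end{itemize}
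\end{defn}

By (T2), the module $V=H^0(T)=H^0(T')$ has a partial flag $F_i=H^0(F_iT)$. For a layer $Q$ of type $0$, the cohomology of $Q$ is $A$ in degree zero and $Q'$ is acyclic. For a layer of type $2$ the roles of $Q$ and $Q'$ are reversed. Therefore $V$ has rank $n$. After repetitions are removed, the submodules $H^0(T_j)$ form a complete flag $E$, and the submodules $H^0(T'_j)$ form a complete flag $E'$.

A {\em frame\/} is a basis $g_1,\dots,g_n$ of $V$ such that $F_i=\langle g_k : w_{n+1-k}\le i\rangle$, and such that the flag $G$ given by $(g_n,\dots,g_1)$ is opposite to both $E$ and $E'$. Then $F$ has position $w^\vee$ relative to $G$. Let $e_k\in E_k$ and $f_k\in E'_k$ be the vectors congruent to $g_k$ modulo $\langle g_{k+1},\dots,g_n\rangle$. The {\em coordinates\/} $z_{pq}\in A$ of a framed tower are defined by
\[
f_q=e_q+\sum_{p>q}z_{pq}\,e_p \,.
\]
The inclusions $H^0(T'_j)\subset H^0(T_j)$ imply that
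\begin{equation}\label{eqn:zero}
z_{pq}=0 \ \text{ if the $q$-th layer of type $2$ precedes the $p$-th layer of type $0$.}
\end{equation}

We use the following facts about the line $\det C=\bigotimes_k(\det C^k)^{(-1)^k}$ of a complex \cite{KM}. It is multiplicative for filtrations with free quotients. A quasi-isomorphism induces an isomorphism of these lines, which depends only on its homotopy class and is multiplicative for filtered quasi-isomorphisms. If the cohomology is free, then $\det C=\det H^*(C)$. These identifications commute with base change. Signs will not matter.

Let $T$ be a framed tower, and choose equivalences $\theta_j:L_j\otimes A\to Q_j$ normalized as follows. If $Q_j$ is the $p$-th layer of type $0$, then $\theta_j$ maps the rational line $H^0(L_j)$ onto $\Q e_p\subset E_p/E_{p-1}$. If $Q_j$ is the $q$-th layer of type $2$, then $\theta_j$ maps $H^0(L'_j)$ onto $\Q f_q\subset E'_q/E'_{q-1}$. By the first assertion of Corollary~\ref{cor:piece}, $\theta_j$ is unique up to homotopy and a factor in $\Q^\times$.

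Let $\Psi$ be one of the functors $C\mapsto\gr_iC$ and $C\mapsto\gr_iC'$. The map $\theta_j$ sends a rational generator of $\det\Psi(L_j)$ to a generator $\omega_j$ of $\det\Psi(Q_j)$. Using the identifications $\bigotimes_j\det\Psi(Q_j)=\det\Psi(T)=\det(F_i/F_{i-1})$, define $\tau_\Psi(T)\in A^\times/\Q^\times$ by
\[
\omega_1\otimes\dots\otimes\omega_{2n}\ =\ \tau_\Psi(T)\bigwedge_{w_{n+1-k}=i}g_k \,.
\]

\begin{lemma}\label{lem:split}
Let a piece have labels $a,b,c$ on its edges of types $0,1,2$, and let $Q\simeq L(b,1)\otimes A$. Then there is a contractible object $Z$ such that $Q\oplus Z$ is isomorphic to an extension $Q_0\oplus_\epsilon Q_2$ with $Q_0\simeq L(a,0)\otimes A$ and $Q_2\simeq L(c,2)\otimes A$.
\end{lemma}

\begin{proof}
Corollary~\ref{cor:piece}(c) gives an equivalence $C\to Q$, where $C=(L(a,0)\oplus_\epsilon L(c,2))\otimes A$. Let $Z$ be the cone of the identity of $C$. The map $C\to Q\oplus Z$ is split injective in each degree, and its cokernel $Z_1$ is contractible. Hence $Q\oplus Z\cong C\oplus Z_1$. Take $Q_0=(L(a,0)\otimes A)\oplus Z_1$.
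\end{proof}

\begin{lemma}\label{lem:exchange}
Let two pieces have labels $a,b,c$ and $a^*,b,c^*$ on their edges of types $0,1,2$. Let $T$ be a framed tower over a field $A$, with $L_j=L(a,0)$, $L_{j+1}=L(c,2)$, and $T_{j+1}/T_{j-1}\simeq L(b,1)\otimes A$. Suppose that these are the $p$-th layer of type $0$ and the $q$-th layer of type $2$, with $p>q$. Then $z_{pq}\ne0$, and there is a framed tower $T^*$, with the same coordinates, for the sequence in which $L_j,L_{j+1}$ are replaced by $L(a^*,0),L(c^*,2)$. It satisfies
\[
\tau_\Psi(T^*)=z_{pq}^{\,\chi\Psi L(a,0)-\chi\Psi L(a^*,0)}\ \tau_\Psi(T) \,.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:split} to $Q=T_{j+1}/T_{j-1}$ and the second piece. Let $T^*=T\oplus Z$, with $Z$ added to $Q$ and the sum divided into two new layers. The properties (T1) and (T2) hold, and $V$, $F$, $E$, $E'$ are unchanged. We keep the same frame.

Let $\widehat\fb\supset\fb(T)$ be the complex of endomorphisms that preserve $T_l$ for all $l\ne j$. The quotient is $\Hom(Q_j,Q_{j+1})$, which is acyclic by Corollary~\ref{cor:piece}(a). The same holds for $T^*$. The complexes $\widehat\fb$ of $T$ and $T^*$ differ by a contractible summand. This proves (T3).

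Let $C=L_j\oplus_\epsilon L_{j+1}$ be a nonsplit extension over $\Q$. The extension classes of $C\otimes A$ and $Q$ are nonzero elements of a one-dimensional space. So for some $\lambda\in A^\times$ there is an equivalence $\theta:C\otimes A\to Q$ that respects the two layers and induces $\lambda\theta_j$ and $\theta_{j+1}$ on them. The map $H^0(C')\to H^0(C)$ is an isomorphism of rational lines, while $H^0(Q')\to H^0(Q)$ sends $f_q$ to $z_{pq}e_p$. Thus $z_{pq}\in\lambda\,\Q^\times$, and $\theta$ sends a rational generator of $\det\Psi(C)$ to
\[
z_{pq}^{\,\chi\Psi L(a,0)}\ \omega_j\otimes\omega_{j+1} \,.
\]

Since $C\simeq L(b,1)$ over $\Q$, this element can be described up to $\Q^\times$ without reference to the piece. It is the image of a rational generator under an equivalence $L(b,1)\otimes A\to Q$ that maps $H^0(L(b,1)')$ onto $\Q f_q$. It therefore equals $z_{pq}^{\,\chi\Psi L(a^*,0)}\,\omega^*_j\otimes\omega^*_{j+1}$ up to $\Q^\times$. The formula follows.
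\end{proof}

\section{Deformation across a rhombus}\label{sec:deform}

\begin{lemma}\label{lem:deform}
Let a piece have labels $a,b,c$ on its edges of types $0,1,2$. Let $T$ be a framed tower over a field $K$, with $L_j=L(c,2)$ and $L_{j+1}=L(a,0)$. Suppose that these are the $q$-th layer of type $2$ and the $p$-th layer of type $0$, with $p>q$. Then there is a framed tower $\widetilde T$ over $K[[t]]$, for the sequence with $L_j$ and $L_{j+1}$ interchanged, such that
\begin{itemize}
\item[(a)] the coordinates and the invariants $\tau_\Psi$ of $\widetilde T$ reduce modulo $t$ to those of $T$;
\item[(b)] $\widetilde T_{j+1}/\widetilde T_{j-1}$ becomes equivalent to $L(b,1)$ over $K((t))$;
\item[(c)] the coordinate $z_{pq}$ of $\widetilde T$ is $t$ times a unit.
\end{itemize}
\end{lemma}

\begin{proof}
The component $Q_{j+1}\to Q_j$ of the differential $\partial$ of $T$ is a cocycle in the acyclic complex $\Hom(Q_{j+1},Q_j)$. After changing the splitting of $T_{j+1}$ we may assume that it is zero. Then $\partial=\partial_0+\eta$, where $\partial_0$ preserves each summand $Q_l$ and $\eta$ belongs to
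\[
\fm=\bigoplus_{k<l,\ (k,l)\ne(j,j+1)}\Hom(Q_l,Q_k) \,.
\]
This is a subcomplex of $\fb(T)$. The quotient is built from $\Hom(Q_{j+1},Q_j)$ and the complexes $\Hom(Q_l,Q_l)$, none of which has cohomology in degree one. Hence $H^2(\fm)=0$.

Choose a cocycle $\epsilon\in\Hom(Q_j,Q_{j+1})$ of degree one with nonzero class. The space $\fm$ is closed under composition, and under composition with $\epsilon$ on either side. We also have $\epsilon^2=0$ and $\partial\epsilon+\epsilon\partial=\eta\epsilon+\epsilon\eta\in\fm$. We construct elements $\eta_1,\eta_2,\ldots\in\fm$ of degree one such that
\[
D_s=\partial+t\epsilon+t\eta_1+\dots+t^s\eta_s
\]
satisfies $D_s^2\equiv0$ modulo $t^{s+1}$. This holds for $s=0$. Given $D_s$, the coefficient $\gamma$ of $t^{s+1}$ in $D_s^2$ belongs to $\fm$. It commutes with $\partial$, because $D_s^2$ commutes with $D_s$. As $H^2(\fm)=0$, we can choose $\eta_{s+1}$ with $\partial\eta_{s+1}+\eta_{s+1}\partial=-\gamma$.

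Let $\widetilde T$ be $T\otimes K[[t]]$ with the differential $\lim D_s$, and with $Q_{j+1}$ placed before $Q_j$. The differentials of the layers have not changed, so (T1) holds.

For a bounded complex of finitely generated free $K[[t]]$-modules, a cohomology group vanishes if the corresponding group of the reduction does. If the cohomology of the reduction lies in one degree, then the cohomology is free and commutes with reduction. Applying this to $\gr_i\widetilde T$ and $\gr_i\widetilde T/\gr_i\widetilde T'$ gives (T2). The reduction of $\fb(\widetilde T)$ is built from $\fm$, $\Hom(Q_j,Q_{j+1})$, and the complexes $\Hom(Q_l,Q_l)$. None of these has cohomology in degree two, which gives (T3).

Since $Q_j$ and $Q'_{j+1}$ are acyclic, interchanging the two layers at $t=0$ does not affect $E$ or $E'$. Lift each $g_k$ to the step of the partial flag of $\widetilde T$ with index $w_{n+1-k}$. This gives a frame, and (a) follows by base change. The subquotient in (b) is $Q_{j+1}\oplus_{t\epsilon}Q_j$, so (b) follows from Corollary~\ref{cor:piece}(c).

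Finally, let $\xi$ be a cocycle over $K$ that generates $H^0(Q'_j)$. Write $\epsilon\xi=-\partial_0\alpha$ with $\alpha\in Q'_{j+1}$, and $\xi=\partial_0\beta$ with $\beta\in Q_j$. Then $\xi+t\alpha$ is a cocycle in the marked subcomplex of $Q_{j+1}\oplus_{t\epsilon}Q_j$, and it generates $E'_q/E'_{q-1}$. In the whole complex it is cohomologous to $t(\alpha-\epsilon\beta)$. The class of $\alpha-\epsilon\beta$ in $H^0(Q_{j+1})$ is independent of $t$, and it is nonzero by (b). Thus the map $E'_q/E'_{q-1}\to E_p/E_{p-1}$, which sends $f_q$ to $z_{pq}e_p$, vanishes to order exactly one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(b)]
Let $\pi_r$ be the upper boundary, read from right to left, of the union of $R_1,\dots,R_r$ and the $n$ upward pointing pieces on the bottom border. We claim that there is a framed tower over $K_r$ for the objects along $\pi_r$ with two properties. Its coordinates, listed in the order of the variables, are $y_1,\dots,y_r,0,\dots,0$. The leading monomials of its two invariants $\tau_\Psi$ for the digit $i$ are $\prod_{s\le r}y_s^{m_{i,s}}$ and $\prod_{s\le r}y_s^{m'_{i,s}}$.

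For $r=0$, take $L(w_n,1)\oplus\dots\oplus L(w_1,1)$ with its standard basis, and divide each summand according to the piece above it by Lemma~\ref{lem:split}. The original complex is concentrated in degree zero, so (T3) follows as in Lemma~\ref{lem:exchange}. All coordinates are zero, and the invariants are trivial because $K_0=\Q$.

Suppose the claim holds for $r-1$, and let $R_r=R_{pq}$. The two lower sides of $R_r$ are consecutive edges of $\pi_{r-1}$, namely its $q$-th edge of type $2$ followed by its $p$-th edge of type $0$. Apply Lemma~\ref{lem:deform} to the lower piece of $R_r$, and list the resulting coordinates as $z_1,\dots,z_N\in K_{r-1}[[t]]$. Then $z_s$ reduces to $y_s$ for $s<r$, the element $z_r$ is a uniformizer, and $z_s=0$ for $s>r$ by \eqref{eqn:zero}.

The reductions of $z_1,\dots,z_{r-1}$ are algebraically independent, so these elements generate a subfield of $K_{r-1}[[t]]$. In a complete local ring containing $\Q$, every subfield is contained in a coefficient field \cite[Theorem 28.3]{Ma}. There is therefore a ring isomorphism $K_{r-1}[[t]]\to K_{r-1}[[y_r]]$ that induces the identity on the residue field and sends $z_s$ to $y_s$ for all $s\le r$. Use it to transport the tower to $K_r$. This is allowed because the objects $L(a,k)$ are defined over $\Q$. By Lemma~\ref{lem:deform}(a), the leading monomials of the invariants have not changed. Now apply Lemma~\ref{lem:exchange} to the two pieces of $R_r$. Together with \eqref{eqn:weight}, this proves the claim.

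Let $T$ be the tower obtained for $r=N$. The basis $e_1,\dots,e_n$ identifies its flags $E$, $E'$, $G$ with those of section~\ref{sec:strategy}. Its sequence of objects is
\[
L(v_n,0),\dots,L(v_1,0),\ L(u_n,2),\dots,L(u_1,2) \,.
\]
All complexes $F_iQ_j$ and $F_iQ'_j$ therefore have cohomology only in degree zero. For $i=v_{n+1-p}$, the class $e_p\in H^0(Q_p)=H^0(F_iQ_p)$ lifts to $H^0(F_iT_p)$. This gives a vector $\tilde e_p\in E_p\cap F_i$ congruent to $e_p$ modulo $E_{p-1}$. By a dimension count, each $F_i$ is spanned by the $\tilde e_p$ with $v_{n+1-p}\le i$. Hence $F$ has position $v$ relative to $E$.

For $\Psi=\gr_i$, the element $\omega_1\otimes\dots\otimes\omega_{2n}$ is a rational multiple of the exterior product of the $\tilde e_p$ with $v_{n+1-p}=i$. This product is $\vol_i(e_1,\dots,e_n)$. The exterior product of the $g_k$ with $w_{n+1-k}=i$ is $\pm\vol_i(e_n,\dots,e_1)$. Thus $\tau_\Psi(T)=\phi_i(F)$ modulo $\Q^\times$. The same argument for $T'$ shows that $F$ has position $u$ relative to $E'$, and that the other invariant is $\phi'_i(F)$.
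\end{proof}

\begin{example}
Let $n=2$, $u=w=10$, and $v=01$. There is one puzzle. Its rhombus has the label $1$ on the lower edge of type $0$ and the label $0$ on the upper one, so $(m_{0,1},m'_{0,1})=(-1,0)$. The solution is $F_0=\langle f_1\rangle$, where $f_1=e_1+y_1e_2$. We have $\vol_0(e_1,e_2)=y_1^{-1}f_1$ and $\vol_0(f_1,f_2)=\vol_0(e_2,e_1)=f_1$. Thus $\phi_0=y_1^{-1}$ and $\phi'_0=1$, as Proposition~\ref{prop:key} asserts.
\end{example}

\section{A lower bound for real solutions}\label{sec:real}

Sottile asked whether every Schubert problem on a flag manifold has an instance with only real solutions \cite[Question 1]{So}. Vakil proved this for Grassmannians \cite{V2}. Our construction does not decide the general question. It does give a lower bound that holds for all problems at once.

\begin{mainthm}\label{thm:real}
For each $n$ there are complete flags $E'$, $E$, $G$ in $\R^n$ with the following property. For every manifold $X$ of partial flags in $\C^n$ and all strings $u,v,w$ for $X$ with $\ell(u)+\ell(v)=\ell(w)$, the intersection $X_u(E')\cap X_v(E)\cap X_{w^\vee}(G)$ consists of $c^w_{u,v}$ reduced points, at least $P^w_{u,v}$ of which are real.
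\end{mainthm}

\begin{proof}
A puzzle only uses the digits on its border, so we may assume that all $n_i$ are positive. There are then finitely many problems, and the existence of the three flags is a first-order statement over real closed fields. By section~\ref{sec:strategy}, one triple of flags over $K_N$ makes each intersection finite and reduced, with at least $P^w_{u,v}$ points defined over $K_N$. The field $K_N$ can be ordered by the sign of the leading coefficient, so the statement holds over a real closure of $K_N$. By the Tarski--Seidenberg principle it holds over $\R$.
\end{proof}

\end{document}
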